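\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,d}
\newcommand{\Lap}{\mathcal L}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\supp}{supp}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2em}

\title{The Symmetric Gaussian Problem for small sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
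The Symmetric Gaussian Problem of Chakrabarti--Regev and O'Donnell asks for the
least probability that two $\rho$-correlated Gaussian vectors in $\R^n$ fall into
centrally symmetric sets of measures $a$ and $b$. For every $n\ge2$ and every
$\rho\in(0,1)$ we find its exact asymptotics, including the constant, as $a$ and $b$
tend to zero at rates which are not exponentially far apart. The optimal sets are not
the round cylinders of the symmetric isoperimetric problem, which lose by a power of
the measure. They concentrate near two mutually orthogonal spheres. The proof rests
on a sharp inequality of Blaschke--Santal\'o type for a pair of orthogonal cylinders.
We also solve the problem on the discrete cube at the exponential scale, for all
densities and all correlations, by a non-asymptotic inequality.
\end{abstract}

\maketitle

\section{Introduction}

Write $\gamma_n$ for the standard Gaussian measure on $\R^n$. Fix $\rho\in(0,1)$, and
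let $X,Y$ be jointly Gaussian, each with law $\gamma_n$, with
$\E X_iY_k=\rho\,\delta_{ik}$. For measurable $A,B\subset\R^n$ put
\[
 P_\rho(A,B)=\mathbb P(X\in A,\ Y\in B).
\]
Three constants depending on $\rho$ will be used throughout:
\[
 p=1-\rho^2,\qquad q=\frac{1-\rho^2}{\rho^2},\qquad \beta=\frac{\rho}{1-\rho^2}.
\]
Note that $1/p=1+1/q$. A set is \emph{symmetric} if $A=-A$.

By Borell's theorem \cite{Borell}, two opposite half-spaces minimize $P_\rho(A,B)$
when the measures of $A$ and $B$ are given. The symmetric version of this question
arose in the work of Chakrabarti and Regev \cite{CR} on the Gap-Hamming problem, and
was posed in the following form by O'Donnell \cite{ODonnell}.

\begin{problem}[Symmetric Gaussian Problem]\label{prob}
For $a,b\in(0,1)$, determine
\[
 I_n(a,b)=\inf\{P_\rho(A,B):\ A=-A,\ B=-B,\ \gamma_n(A)=a,\ \gamma_n(B)=b\}.
\]
\end{problem}

The candidate suggested in \cite{ODonnell} is a centered ball paired with the
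complement of a centered ball. When $B$ is the complement of $A$ and $\rho\to1$, one
arrives at Barthe's symmetric isoperimetric problem \cite{Barthe}. There the
conjectured minimizers are the \emph{round cylinders} $\{|x_V|\le r\}$ and their
complements, where $x_V$ is the orthogonal projection of $x$ onto a subspace $V$. It
is natural to expect the same sets in Problem~\ref{prob}.

\medskip

The evidence for this comes from the isoperimetric limit. Barchiesi and Julin
\cite{BJ} proved that strips minimize perimeter at volumes close to one. Milman
\cite{Milman}, using the rearrangement of Barchiesi, Cagnetti and Julin \cite{BCJ},
established the cylinder conjecture in the plane at all volumes. Less is known at a
fixed correlation. Heilman \cite{Heilman} treated the line at small correlation, and
showed that balls and their complements are not always optimal when $n\ge2$. The
closest result to ours is the reverse hypercontractive inequality for even functions
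of Nakamura and Tsuji \cite{NT}. Applied to indicator functions, it gives
\begin{equation}\label{eq:NT}
 I_n(a,b)\ge(ab)^{1/p}.
\end{equation}
Equality in their inequality is attained by Gaussian functions, so
\eqref{eq:NT} identifies neither the order of magnitude of $I_n$ nor the shape of
the optimal sets.

\bigskip

Our main result determines both, for small sets. Let $S^{j-1}$ be the unit sphere of
$\R^j$ with its surface measure $d\theta$ (counting measure if $j=1$), and set
\begin{equation}\label{eq:M}
 \Lambda_j(v)=\frac1{|S^{j-1}|}\int_{S^{j-1}}e^{\theta\cdot v}\dd\theta,
 \qquad
 M_j=|S^{j-1}|\int_{\R^j}\Lambda_j(v)^{-q}\dd v .
\end{equation}
Thus $\Lambda_1=\cosh$, and $\Lambda_j$ is a normalized modified Bessel function. We
let $a,b\to0$ subject to
\begin{equation}\label{eq:regime}
 \log\log\tfrac1a=o\bigl(\log\tfrac1b\bigr),\qquad
 \log\log\tfrac1b=o\bigl(\log\tfrac1a\bigr).
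\end{equation}
This allows $a=b$, or $b=a^\kappa$ for any $\kappa>0$.

\begin{theorem}[Small sets in Gauss space]\label{thm:main}
Fix $n\ge2$ and $\rho\in(0,1)$, and let $a,b\to0$ subject to \eqref{eq:regime}.
\begin{enumerate}
\item We have
\[
 I_n(a,b)=(C_{n,\rho}+o(1))\,(ab)^{1/p}
 \Bigl(\log\frac1a\,\log\frac1b\Bigr)^{1/q},
\]
where
\[
 C_{n,\rho}=p^{2-n/2}
 \left(\frac{4\,(2\pi\beta)^n}{\max_{1\le j\le n-1}M_jM_{n-j}}\right)^{1/q}.
\]
\item Consider any sequence of admissible pairs with
$P_\rho(A,B)=(1+o(1))I_n(a,b)$. Along a subsequence there is a subspace $V$, whose
dimension $j$ attains the maximum above, with the following property. Given
$X\in A$, the distance from $X/\sqrt{2\log(1/a)}$ to the unit sphere of $V$ tends to
zero in probability. Given $Y\in B$, so does the distance from
$Y/\sqrt{2\log(1/b)}$ to the unit sphere of $V^\perp$.
\end{enumerate}
\end{theorem}

In the plane the constant is
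$C_{2,\rho}=p\,\bigl(2\sqrt\pi\,\beta\,\Gamma(\frac{q+1}2)/\Gamma(\frac q2)\bigr)^{2/q}$.
It is attained by truncations of the sets
\[
 A=\{x_1^2\ge t_0^2+2q\log\cosh(\beta s_0x_2)\},\qquad
 B=\{y_2^2\ge s_0^2+2q\log\cosh(\beta t_0y_1)\},
\]
which resemble the insides of two hyperbolas with perpendicular axes. In particular,
the isoperimetric picture does not persist at any fixed correlation.

\begin{corollary}[Cylinders are not extremal]\label{cor:cyl}
Fix $n\ge2$ and $\rho\in(0,1)$, and let $a\to0$. If each of $A,B$ is a round cylinder
or the complement of one, with arbitrary axes, and $\gamma_n(A)=\gamma_n(B)=a$, then
\[
 P_\rho(A,B)\ge a^{1+1/p+o(1)},\qquad\text{whereas}\qquad I_n(a,a)=a^{2/p+o(1)}.
\]
\end{corollary}

The proof of Theorem~\ref{thm:main} has two parts. Elementary estimates force a good
pair to concentrate near orthogonal subspaces, and reduce the problem to functions on
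two cylinders $S^{j-1}\times\R^{n-j}$ and $\R^j\times S^{n-j-1}$. The sharp
inequality for such functions is Proposition~\ref{prop:key}. For a single factor we
derive it from the Lutwak--Zhang inequalities \cite{LZ} of all even orders at once.
The two factors are then combined by revealing the coordinates of $x$ and of $y$ in
\emph{opposite orders}. This makes the revealed parts independent, which is what
allows the symmetry to be used. The device is reminiscent of the Csisz\'ar--K\"orner
sum identity \cite{CK}. It was suggested to us by the time reversal in the proof by
Courtade, Fathi and Mikulincer \cite{CFM} of Fathi's symmetrized Talagrand
inequality \cite{Fathi}.

\medskip

The same device works on the cube $\{-1,1\}^n$, which is the native setting of the
Gap-Hamming problem. Here $P_\rho(A,B)$ refers to independent pairs $(X_i,Y_i)$ of
uniform signs with $\E X_iY_i=\rho$, and $a=2^{-n}|A|$, $b=2^{-n}|B|$. Let
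\[
 D(m)=\tfrac{1+m}2\log(1+m)+\tfrac{1-m}2\log(1-m),\qquad m\in[-1,1].
\]
Define $\psi:[0,\infty)\to[0,1]$ by $\psi(D(m))=1-m^2$, with $\psi=0$ on
$[\log2,\infty)$. Finally, put $\lambda=\artanh\rho$ and
\[
 K(z)=\int_0^\lambda\Bigl(\coth2\tau-\sqrt{\coth^22\tau-z}\Bigr)\dd\tau,
 \qquad z\in[0,1].
\]

\begin{theorem}[The discrete cube]\label{thm:cube}
Let $\rho\in(0,1)$.
\begin{enumerate}
\item For every $n$ and all nonempty $A,B\subset\{-1,1\}^n$ with $A=-A$,
\begin{equation}\label{eq:cube}
 P_\rho(A,B)\ \ge\ ab\,p^{n/2}
 \exp\Bigl(n\,K\circ\psi\bigl(\tfrac1n\log\tfrac1{ab}\bigr)\Bigr)
 \ \ge\ (ab)^{1/p}.
\end{equation}
\item For all $\alpha_1,\alpha_2\in[0,\log2]$ there are symmetric sets with
$a=e^{-\alpha_1n+o(n)}$ and $b=e^{-\alpha_2n+o(n)}$ for which the first inequality
is an equality up to a factor $e^{o(n)}$.
\end{enumerate}
\end{theorem}

Thus the optimal exponent depends only on the product $ab$. Without symmetry, the
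analogue of $(ab)^{1/p}$ is the bound of \cite{MORSS}, which reads $a^{2/(1-\rho)}$
when $a=b$. The exact exponents in that case were conjectured in \cite{OPS} and
established in \cite{YAC}. Taking $\rho=c/\sqrt n$ and $ab\ge e^{-\delta n}$ in
\eqref{eq:cube} gives $P_\rho(A,B)\ge e^{-\delta c^2/p}\,ab$. This is an explicit
Boolean form of the correlation inequality of \cite{CR}.

\medskip

We do not solve Problem~\ref{prob} for fixed $a$ and $b$. In particular, we prove
nothing new about the case $b=1-a$ or about Barthe's problem. The error term in
Theorem~\ref{thm:main} is not uniform in $n$ or $\rho$. However,
$(ab)^{1/p}\le I_n\le I_2$ for all $n\ge2$, so in the range \eqref{eq:regime} the
theorem and \eqref{eq:NT} determine $I_n$ up to logarithmic factors, uniformly in
the dimension.

\bigskip

Section~\ref{sec:reduction} reduces the lower bound in Theorem~\ref{thm:main} to the
Key Inequality. Section~\ref{sec:pair} constructs the matching sets. The Key
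Inequality is proved in Section~\ref{sec:key}, and the coupling on the cube is
developed in Section~\ref{sec:coupling}. Section~\ref{sec:proofs} assembles the
proofs.

\medskip

\textbf{AI Declaration.} This paper was written by an AI system, starting from
\cite{Milman}.

\section{Reduction to a pair of orthogonal subspaces}\label{sec:reduction}

In this section and the next, $(a,b)$ runs through a sequence tending to zero and
satisfying \eqref{eq:regime}. Positive constants $c$ and the constants in $O(\cdot)$
depend only on $n$ and $\rho$. Put
\[
 t=\sqrt{2\log(1/a)},\qquad s=\sqrt{2\log(1/b)}.
\]
Condition \eqref{eq:regime} implies that
\begin{equation}\label{eq:poly}
 (ts)^N=o(a^{-\varepsilon})\quad\text{and}\quad(ts)^N=o(b^{-\varepsilon})
 \qquad\text{for all }N,\varepsilon>0.
\end{equation}
For symmetric $A$, the joint density of $(X,Y)$ gives
\begin{equation}\label{eq:density}
 P_\rho(A,B)=\frac1{(2\pi)^np^{n/2}}\int_A\int_B
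 e^{-(|x|^2+|y|^2)/2p}\cosh(\beta\,x\cdot y)\dd y\dd x .
\end{equation}
The same formula holds with $e^{\beta x\cdot y}$ in place of the hyperbolic cosine.
If $E\subset\{|x|\le R\}$, then
\begin{equation}\label{eq:crude}
 \int_Ee^{-|x|^2/2p}\dd x\ge c\,R^{-n/q}\gamma_n(E)^{1/p},
 \qquad
 \int_Ee^{-|x|^2/2p}\dd x\ge c\,e^{-R^2/2q}\gamma_n(E).
\end{equation}
The first bound is H\"older's inequality, and the second is pointwise.

Call a sequence of symmetric pairs $(A,B)$ of measures $(a,b)$ \emph{competitive} if
the ratio $P_\rho(A,B)/\bigl((ab)^{1/p}(ts)^{2/q}\bigr)$ stays bounded.

\begin{lemma}[Orthogonality]\label{lem:orth}
Every competitive sequence has a subsequence for which there is an orthogonal
decomposition $\R^n=V\oplus W$, with $V,W\ne\{0\}$, such that for each
$\varepsilon\in(0,1/2)$ the sets
\begin{align*}
 A_\varepsilon&=\{x\in A:\ \bigl||x|-t\bigr|\le\varepsilon t,\
 |x_W|\le\varepsilon|x_V|\},\\
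 B_\varepsilon&=\{y\in B:\ \bigl||y|-s\bigr|\le\varepsilon s,\
 |y_V|\le\varepsilon|y_W|\}
\end{align*}
have measures $(1-o(1))a$ and $(1-o(1))b$.
\end{lemma}

\begin{proof}
Since $n$ is fixed, $\gamma_n\{|x|>(1+\varepsilon)t\}=o(a)$ and
$\gamma_n\{|y|>(1+\varepsilon)s\}=o(b)$. Suppose that, along a subsequence,
$A'=A\cap\{|x|<(1-\varepsilon)t\}$ has measure at least $\eta a$ for some $\eta>0$.
Restrict \eqref{eq:density} to $A'\times(B\cap\{|y|\le2s\})$ and use $\cosh\ge1$.
The second bound in \eqref{eq:crude} for $A'$, and the first for the other factor,
give
\[
 P_\rho(A,B)\ge c\,\eta\,a^{1+(1-\varepsilon)^2/q}\,s^{-n/q}\,b^{1/p}
 \ge c\,\eta\,a^{-\varepsilon/q}s^{-n/q}(ab)^{1/p}.
\]
By \eqref{eq:poly}, the sequence is then not competitive. So $A$ is concentrated on
$\{||x|-t|\le\varepsilon t\}$, and in the same way $B$ is concentrated on
$\{||y|-s|\le\varepsilon s\}$.

Pass to a subsequence along which the law of $X/|X|$ given $X\in A$, and the law of
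$Y/|Y|$ given $Y\in B$, converge weakly to probability measures $\mu$ and $\nu$ on
$S^{n-1}$. Suppose that some point of $\supp\mu$ is not orthogonal to some point of
$\supp\nu$. Choosing small neighborhoods of these two points, we obtain
$\delta,\eta>0$ and subsets $A'\subset A\cap\{|x|\le2t\}$ and
$B'\subset B\cap\{|y|\le2s\}$, of measures at least $\eta a$ and $\eta b$, with
$|x\cdot y|\ge\delta ts$ on $A'\times B'$. By \eqref{eq:density} and
\eqref{eq:crude},
\[
 P_\rho(A,B)\ge c\,(ts)^{-n/q}(\eta^2ab)^{1/p}\cosh(\beta\delta ts).
\]
This again contradicts competitiveness, because $ts\to\infty$. Hence the supports
are orthogonal. Take $V$ to be the span of $\supp\mu$, and $W=V^\perp$.
\end{proof}

Write $j=\dim V$ and $l=\dim W=n-j$, and let $S(V),S(W)$ be the unit spheres. For
nonnegative functions we write $\|F\|_p=(\int F^p)^{1/p}$, although $p<1$. A function
on $S(V)\times W$ is \emph{even} if $F(-\theta,-w)=F(\theta,w)$, and similarly on
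$V\times S(W)$. The following statement is proved in Section~\ref{sec:key}.

\begin{proposition}[Key Inequality]\label{prop:key}
Let $F$ on $S(V)\times W$ and $G$ on $V\times S(W)$ be nonnegative, even, bounded and
compactly supported. Then for every $L>0$,
\begin{equation}\label{eq:key}
 \int F(\theta,w)\,G(v,\omega)\cosh\bigl(L(\theta\cdot v+w\cdot\omega)\bigr)
 \dd\theta\dd w\dd v\dd\omega
 \ \ge\ \Bigl(\frac{L^n}{M_jM_l}\Bigr)^{1/q}\|F\|_p\|G\|_p .
\end{equation}
\end{proposition}

For $1\le j\le n-1$, set
\[
 \mathcal E_j(a,b)=p^{2-n/2}
 \Bigl(\frac{(2\pi\beta)^n(ts)^2}{M_jM_{n-j}}\Bigr)^{1/q}(ab)^{1/p}.
\]
As $(ts)^2=4\log\frac1a\log\frac1b$, Theorem~\ref{thm:main}(i) says that
$I_n=(1+o(1))\min_j\mathcal E_j$.

\begin{lemma}[Lower bound]\label{lem:lower}
Along the subsequence of Lemma~\ref{lem:orth}, we have
$P_\rho(A,B)\ge(1-o(1))\,\mathcal E_j(a,b)$ with $j=\dim V$.
\end{lemma}

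\begin{proof}
Fix a small $\varepsilon>0$. On $A_\varepsilon$ write $x=r(\theta+w)$, with
$r=|x_V|$, $\theta\in S(V)$ and $w\in W$. Then $|w|\le\varepsilon$,
$r=(1+O(\varepsilon))t$, and $dx=r^{n-1}dr\,d\theta\,dw$. On $B_\varepsilon$ write
$y=r'(v+\omega)$ in the same way, with $\omega\in S(W)$ and $v\in V$. We have
$x\cdot y=rr'(\theta\cdot v+w\cdot\omega)$. Therefore, on
$A_\varepsilon\times B_\varepsilon$,
\[
 \cosh(\beta\,x\cdot y)\ge\cosh\bigl(L(\theta\cdot v+w\cdot\omega)\bigr)
 \qquad\text{with}\quad L=(1-O(\varepsilon))\beta ts .
\]

On the ray with parameters $(\theta,w)$ use the variable $z=e^{-|x|^2/2}$, for which
\[
 r^{n-1}dr=r^n|x|^{-2}\,\frac{|dz|}z=(1+O(\varepsilon))\,t^{n-2}\,\frac{|dz|}z .
\]
Let $Z=Z(\theta,w)\subset(0,1)$ be the set of values of $z$ on the part of the ray
lying in $A_\varepsilon$. Put $F(\theta,w)=|Z|^{1/p}$. This function is even, bounded
and compactly supported, and
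\[
 \|F\|_p^p=(1+O(\varepsilon))\,(2\pi)^{n/2}\,t^{2-n}\gamma_n(A_\varepsilon).
\]
Since $z^{1/q}$ is increasing, $\int_Zz^{1/q}dz\ge p|Z|^{1/p}$. So the integral of
$e^{-|x|^2/2p}r^{n-1}dr$ over the same part of the ray is at least
$(1-O(\varepsilon))\,p\,t^{n-2}F(\theta,w)$.

Define $G$ from $B_\varepsilon$ in the same manner. Restricting \eqref{eq:density} to
$A_\varepsilon\times B_\varepsilon$ and applying \eqref{eq:key}, we obtain
\[
 P_\rho(A,B)\ge(1-O(\varepsilon)-o(1))\,
 \frac{p^2(ts)^{n-2}}{(2\pi)^np^{n/2}}
 \Bigl(\frac{(\beta ts)^n}{M_jM_l}\Bigr)^{1/q}
 \bigl((2\pi)^n(ts)^{2-n}ab\bigr)^{1/p}.
\]
Because $1/p=1+1/q$, the right-hand side is
$(1-O(\varepsilon)-o(1))\,\mathcal E_j(a,b)$. Let $\varepsilon\to0$.
\end{proof}

\section{The extremal pair}\label{sec:pair}

\begin{lemma}[Upper bound]\label{lem:upper}
For each $1\le j\le n-1$, we have $I_n(a,b)\le(1+o(1))\,\mathcal E_j(a,b)$.
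\end{lemma}

\begin{proof}
Split $\R^n=V\oplus W$ with $\dim V=j$ and $\dim W=l$, and fix $R>0$. Given
$t_0\in[t/2,2t]$ and $s_0\in[s/2,2s]$, introduce the coordinates
\begin{align*}
 \theta&=x_V/|x_V|,& w&=\beta s\,x_W,& \xi&=(|x_V|^2-t_0^2)/2,\\
 \omega&=y_W/|y_W|,& v&=\beta t\,y_V,& \zeta&=(|y_W|^2-s_0^2)/2,
\end{align*}
and the symmetric sets
\[
 A=\{|w|\le R,\ 0\le\xi-q\log\Lambda_l(w)\le R\},\qquad
 B=\{|v|\le R,\ 0\le\zeta-q\log\Lambda_j(v)\le R\}.
\]
All the new coordinates are bounded on $A$ and $B$. Hence, uniformly on $A$,
\[
 |x|^2/2=t_0^2/2+\xi+o(1),\qquad
 dx=(1+o(1))\,t_0^{j-2}(\beta s)^{-l}\,d\xi\,d\theta\,dw .
\]
Put $m_A=|S^{j-1}|\int_{|w|\le R}\Lambda_l^{-q}$ and
$m_B=|S^{l-1}|\int_{|v|\le R}\Lambda_j^{-q}$. Then
\[
 \gamma_n(A)=(1+o(1))\,(2\pi)^{-n/2}\,t_0^{j-2}(\beta s)^{-l}
 e^{-t_0^2/2}(1-e^{-R})\,m_A .
\]
By \eqref{eq:poly}, for each small $\varepsilon>0$ this eventually exceeds $a$ at
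$t_0=(1-\varepsilon)t$, and is less than $a$ at $t_0=(1+\varepsilon)t$. By continuity
we may choose $t_0=(1+o(1))t$ with $\gamma_n(A)=a$. Likewise, choose $s_0=(1+o(1))s$
with $\gamma_n(B)=b$. Writing $H=(2\pi\beta)^{-n}(ts)^{-2}m_Am_B$, we get
\begin{equation}\label{eq:ab}
 ab=(1+o(1))\,(1-e^{-R})^2\,H\,e^{-(t_0^2+s_0^2)/2}.
\end{equation}

On $A\times B$ we have $\beta\,x\cdot y=\theta\cdot v+w\cdot\omega+o(1)$ uniformly.
Insert this in the exponential form of \eqref{eq:density}. Integration in $\xi$ gives
the factor $p(1-e^{-R/p})\Lambda_l(w)^{-q/p}$, and integration in $\omega$ gives
$|S^{l-1}|\Lambda_l(w)$. The integrations in $\zeta$ and $\theta$ are analogous.
Since $1-q/p=-q$, the result is
\[
 P_\rho(A,B)=(1+o(1))\,p^{2-n/2}(1-e^{-R/p})^2\,H\,e^{-(t_0^2+s_0^2)/2p}.
\]
Eliminating the exponential by means of \eqref{eq:ab},
\[
 P_\rho(A,B)=(1+o(1))\,\frac{(1-e^{-R/p})^2}{(1-e^{-R})^{2/p}}\;
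 p^{2-n/2}H^{-1/q}(ab)^{1/p}.
\]
As $R\to\infty$, the fraction tends to $1$ and $m_Am_B\to M_jM_l$.
\end{proof}

\section{The Key Inequality}\label{sec:key}

We shall use three classical results. The first is Pr\'ekopa's theorem
\cite{Prekopa} that marginals of log-concave functions are log-concave.

The second is the inequality of Lutwak and Zhang \cite{LZ}. Let $\sigma$ be the
uniform probability measure on $S^{j-1}$, with $j\ge2$. For $r\ge1$ and positive
continuous $f,g$,
\begin{equation}\label{eq:LZ}
 \iint|\theta\cdot u|^rf(\theta)g(u)\dd\sigma(\theta)\dd\sigma(u)
 \ge\Bigl(\int|\theta_1|^r\dd\sigma\Bigr)
 \|f\|_{L^{j/(j+r)}(\sigma)}\|g\|_{L^{j/(j+r)}(\sigma)} .
\end{equation}

The third is due to McCann \cite{McCann}. Let $\nu_0,\nu_1$ be compactly supported
probability densities on $\R^j$, and let $T$ be the Brenier map from $\nu_0$ to
$\nu_1$. Then the image of $\nu_0$ under $v\mapsto(v+Tv)/2$ has a density $\bar\nu$,
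and
\begin{equation}\label{eq:McCann}
 \bar\nu\Bigl(\frac{v+Tv}2\Bigr)\le\sqrt{\nu_0(v)\,\nu_1(Tv)}
 \qquad\text{for $\nu_0$-almost every }v.
\end{equation}

\subsection{A sphere against a Euclidean space}

For $G\ge0$ on $\R^j$, write $\Lap G(\theta)=\int G(v)e^{\theta\cdot v}\dd v$.

\begin{lemma}[One factor]\label{lem:one}
Let $F\ge0$ be even and bounded on $S^{j-1}$, and let $G\ge0$ be measurable on
$\R^j$. Then
\[
 \int_{S^{j-1}}F\,\Lap G\dd\theta\ge M_j^{-1/q}\|F\|_p\|G\|_p .
\]
\end{lemma}

\begin{proof}
The exponent conjugate to $p$ is $-q$. By the reverse H\"older inequality in the
variable $v$, it suffices to prove that
\begin{equation}\label{eq:dual}
 \int_{\R^j}\Bigl(\int F(\theta)e^{\theta\cdot v}\dd\sigma(\theta)\Bigr)^{-q}dv
 \le\|F\|_{L^p(\sigma)}^{-q}\int_{\R^j}\Lambda_j^{-q}\dd v .
\end{equation}
Indeed, passing from $\sigma$ to $d\theta$ multiplies the constant by
$|S^{j-1}|^{q/p-q}=|S^{j-1}|$. If $j=1$, then $F$ is constant and \eqref{eq:dual} is
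an identity. Let $j\ge2$. By approximation in $L^1$ and Fatou's lemma, we may assume
that $F$ is continuous and positive.

For $u\in S^{j-1}$ and $k\ge0$, set
\[
 c_k=\frac1{(2k)!}\int\theta_1^{2k}\dd\sigma,\qquad
 x_k(u)=\frac{\int F(\theta)(\theta\cdot u)^{2k}\dd\sigma(\theta)}
 {\int\theta_1^{2k}\dd\sigma}\in[\min F,\max F].
\]
Since $F$ is even,
\[
 \int Fe^{r\theta\cdot u}\dd\sigma=\sum_{k\ge0}c_kx_k(u)r^{2k},\qquad
 \Lambda(r):=\Lambda_j(ru)=\sum_{k\ge0}c_kr^{2k}.
\]

\medskip
\noindent\emph{Step 1. Integration along a ray.}
Put $N=\int_0^\infty r^{j-1}\Lambda^{-q}\dd r$, and define positive weights
\[
 \eta_k=\frac1N\int_0^\infty r^{j-1}\Lambda(r)^{-q-1}c_kr^{2k}\dd r .
\]
Summation and an integration by parts give
\begin{equation}\label{eq:weights}
 \sum_k\eta_k=1,\qquad
 \sum_k2k\,\eta_k=\frac1N\int_0^\infty r^j\Lambda^{-q-1}\Lambda'\dd r=\frac jq .
\end{equation}
Fix $u$, substitute $r=e^y$, and consider
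\[
 \Theta(\tau)=\log\int_\R e^{jy}
 \Bigl(\sum_kc_k\,e^{2ky+\tau\log x_k(u)}\Bigr)^{-q}dy .
\]
The sum is log-convex in $(y,\tau)$, so the integrand is log-concave. By Pr\'ekopa's
theorem, $\Theta$ is concave. The numbers $\log x_k(u)$ are bounded, so we may
differentiate under the integral sign to get
$\Theta'(0)=-q\sum_k\eta_k\log x_k(u)$. The inequality
$\Theta(1)\le\Theta(0)+\Theta'(0)$ now reads
\begin{equation}\label{eq:ray}
 \int_0^\infty r^{j-1}\Bigl(\int Fe^{r\theta\cdot u}\dd\sigma\Bigr)^{-q}dr
 \le N\prod_{k\ge0}x_k(u)^{-q\eta_k}.
\end{equation}

\medskip
\noindent\emph{Step 2. Integration over the directions.}
Let $p_k=j/(j+2k)$. For $k\ge1$, apply \eqref{eq:LZ} with $r=2k$, $f=F$ and
$g=x_k^{1/(p_k-1)}$. This yields
\[
 \int x_k^{-j/2k}\dd\sigma\le\|F\|_{L^{p_k}(\sigma)}^{-j/2k}.
\]
Also $x_0\equiv\|F\|_{L^{p_0}(\sigma)}$. By \eqref{eq:weights}, the numbers
$2kq\eta_k/j$, $k\ge1$, sum to one. H\"older's inequality with these weights gives
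\begin{equation}\label{eq:holder}
 \int\prod_{k\ge0}x_k^{-q\eta_k}\dd\sigma
 \le\prod_{k\ge0}\|F\|_{L^{p_k}(\sigma)}^{-q\eta_k}.
\end{equation}

\medskip
\noindent\emph{Step 3. Interpolation.}
By \eqref{eq:weights} once more, $\sum_k\eta_k/p_k=1+1/q=1/p$. The function
$\tau\mapsto\log\|F\|_{L^{1/\tau}(\sigma)}$ is convex, so
\[
 \prod_k\|F\|_{L^{p_k}(\sigma)}^{\eta_k}\ge\|F\|_{L^p(\sigma)} .
\]
Together with \eqref{eq:ray} and \eqref{eq:holder}, this proves \eqref{eq:dual}.
\end{proof}

\subsection{Removing the symmetry of one function}

The sections of an even function on $S(V)\times W$ need not be even. We therefore
need a logarithmic form of Lemma~\ref{lem:one} which still assumes nothing about the
symmetry of $G$. For a probability density $g$ on a sphere, let
$h(g)=-\int g\log g\dd\theta$.

\begin{lemma}[Logarithmic form]\label{lem:log}
Let $g$ be a bounded even probability density on $S^{j-1}$. Let $G\ge0$ be bounded
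and compactly supported on $\R^j$, with $\|G\|_p>0$. Then
\[
 \int g\log\Lap G\dd\theta\ge\log\|G\|_p+\frac1q\bigl(h(g)-\log M_j\bigr).
\]
\end{lemma}

\begin{proof}
Normalize so that $\nu_0=G^p$ is a probability density, and put
$\nu_1(v)=\nu_0(-v)$. Let $T$ and $\bar\nu$ be as in \eqref{eq:McCann}, and set
$\bar G=\bar\nu^{1/p}$, so that $\|\bar G\|_p=1$. Since $1/p=1+1/q$,
\[
 \Lap G(\theta)=\int\nu_0(v)^{1/q}e^{\theta\cdot v}\,\nu_0(v)\dd v,\qquad
 \Lap G(-\theta)=\int\nu_1(Tv)^{1/q}e^{\theta\cdot Tv}\,\nu_0(v)\dd v .
\]
By Cauchy--Schwarz and \eqref{eq:McCann},
\[
 Q(\theta):=\sqrt{\Lap G(\theta)\,\Lap G(-\theta)}
 \ge\int\bar\nu(v)^{1/q}e^{\theta\cdot v}\,\bar\nu(v)\dd v=\Lap\bar G(\theta).
\]
The function $Q$ is even, positive and continuous. Apply Lemma~\ref{lem:one} to
$F=g/Q$ and $\bar G$:
\[
 1=\int FQ\dd\theta\ge\int F\,\Lap\bar G\dd\theta\ge M_j^{-1/q}\|F\|_p .
\]
On the other hand, Jensen's inequality gives
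\[
 \log\|F\|_p\ge\frac1p\int g\log\frac{F^p}g\dd\theta
 =\frac1q\,h(g)-\int g\log Q\dd\theta .
\]
Finally, $\int g\log Q=\int g\log\Lap G$, because $g$ is even.
\end{proof}

\subsection{Two factors in opposite orders}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
The substitution $(v,w)\mapsto(v/L,w/L)$ reduces \eqref{eq:key} to the case $L=1$. As
$F$ is even, we may replace $\cosh$ by $\exp$. Normalize so that
$\|F\|_p=\|G\|_p=1$. Then
\[
 f(\theta)=\int_WF(\theta,w)^p\dd w,\qquad g(\omega)=\int_VG(v,\omega)^p\dd v
\]
are bounded even probability densities on $S(V)$ and $S(W)$. The left-hand side of
\eqref{eq:key} equals $\iint\Phi\Psi\dd\theta\dd\omega$, where
\[
 \Phi(\theta,\omega)=\int_WF(\theta,w)e^{w\cdot\omega}\dd w,\qquad
 \Psi(\theta,\omega)=\int_VG(v,\omega)e^{\theta\cdot v}\dd v .
\]
Jensen's inequality for the product density $f(\theta)g(\omega)$ gives
\begin{equation}\label{eq:jensen}
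 \log\iint\Phi\Psi\ge\iint fg\log\Phi+\iint fg\log\Psi+h(f)+h(g).
\end{equation}
For each $\theta$ with $f(\theta)>0$, apply Lemma~\ref{lem:log} in $W$ to the density
$g$ and the function $F(\theta,\cdot)$, whose norm is $f(\theta)^{1/p}$. Integrating
against $f$, we find
\[
 \iint fg\log\Phi\ge-\frac1p\,h(f)+\frac1q\bigl(h(g)-\log M_l\bigr).
\]
In the same way,
\[
 \iint fg\log\Psi\ge-\frac1p\,h(g)+\frac1q\bigl(h(f)-\log M_j\bigr).
\]
When these are inserted in \eqref{eq:jensen}, each entropy appears with the
coefficient $1-1/p+1/q=0$. What remains is $-\frac1q\log(M_jM_l)$, as required.
\end{proof}

\section{The opposite-order coupling on the cube}\label{sec:coupling}

Let $\kappa$ be the joint law of two signs $\epsilon,\epsilon'$, and let $I(\kappa)$
be their mutual information. For $u,v\in[-1,1]$ and $\tau\ge0$, define
\[
 \varphi_\tau(u,v)=\max\bigl\{\tau\,\E_\kappa[\epsilon\epsilon']-I(\kappa):\
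 \E_\kappa\epsilon=u,\ \E_\kappa\epsilon'=v\bigr\}.
\]
We write $x_{<i}=(x_1,\ldots,x_{i-1})$ and $y_{>i}=(y_{i+1},\ldots,y_n)$.

\begin{lemma}[Coupling]\label{lem:coupling}
Let $x$ and $y$ be independent random points of $\{-1,1\}^n$, and put
$U_i=\E[x_i\mid x_{<i}]$ and $V_i=\E[y_i\mid y_{>i}]$. Then
\[
 \log\E\,e^{\lambda\,x\cdot y}\ge\sum_{i=1}^n\E\,\varphi_\lambda(U_i,V_i).
\]
\end{lemma}

\begin{proof}
Let $\mu,\nu$ be the laws of $x,y$; conditional laws on null events may be chosen
arbitrarily. Let $\kappa_i(\cdot,\cdot\mid x_{<i},y_{>i})$ be the coupling of
$\mu(x_i\mid x_{<i})$ and $\nu(y_i\mid y_{>i})$ which attains
$\varphi_\lambda(U_i,V_i)$. Define
\[
 \pi(x,y)=\prod_{i=1}^n\kappa_i(x_i,y_i\mid x_{<i},y_{>i}).
\]
Only the last factor depends on $x_n$, and summing over $x_n$ turns it into
$\nu(y_n)$. After that, only $\kappa_{n-1}$ depends on $x_{n-1}$, and summing turns
it into $\nu(y_{n-1}\mid y_n)$. Continuing, we see that the second marginal of $\pi$
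is $\nu$. Summing over $y_1,y_2,\ldots$ in this order shows that the first marginal
is $\mu$. If we sum only over $x_n,\ldots,x_{i+1}$ and then over
$y_1,\ldots,y_{i-1}$, we obtain
\[
 \pi(x_{\le i},y_{\ge i})
 =\mu(x_{<i})\,\nu(y_{>i})\,\kappa_i(x_i,y_i\mid x_{<i},y_{>i}).
\]
Thus $x_{<i}$ and $y_{>i}$ are independent under $\pi$, and given them the pair
$(x_i,y_i)$ has law $\kappa_i$. By Jensen's inequality,
\begin{align*}
 \log\E\,e^{\lambda x\cdot y}
 &\ge\E_\pi\Bigl[\lambda\,x\cdot y-\log\frac{\pi(x,y)}{\mu(x)\nu(y)}\Bigr]\\
 &=\sum_i\E_\pi\Bigl[\lambda x_iy_i-
 \log\frac{\kappa_i(x_i,y_i\mid x_{<i},y_{>i})}
 {\mu(x_i\mid x_{<i})\,\nu(y_i\mid y_{>i})}\Bigr].
\end{align*}
The $i$th term equals $\E\,\varphi_\lambda(U_i,V_i)$.
\end{proof}

\begin{lemma}[Two-point inequality]\label{lem:twopoint}
The function $K\circ\psi$ is convex on $[0,\infty)$, with value $-\frac12\log p$ and
slope $-1/q$ at the origin. For all $u,v\in[-1,1]$,
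\begin{equation}\label{eq:twopoint}
 \frac{\varphi_\lambda(u,v)+\varphi_\lambda(-u,v)}2
 \ge K\circ\psi\bigl(D(u)+D(v)\bigr),
\end{equation}
with equality when $v=0$.
\end{lemma}

\begin{proof}
Since $D'=\artanh$, at the point $D(m)$ with $0<m<1$ we have
\[
 \psi'=-\frac{2m}{\artanh m},\qquad
 (\log\psi)'=-2\Bigl(1-\sum_{k\ge1}\frac{2m^{2k}}{4k^2-1}\Bigr)^{-1}.
\]
The first expression increases from $-2$ to $0$, and the second decreases. So $\psi$
is convex and log-concave. As $\psi(0)=1$, log-concavity gives
\begin{equation}\label{eq:submult}
 z:=(1-u^2)(1-v^2)=\psi(D(u))\,\psi(D(v))\ge\psi\bigl(D(u)+D(v)\bigr).
\end{equation}
The function $K$ is increasing and convex, so $K\circ\psi$ is convex. Moreover,
\[
 K(1)=\int_0^\lambda\tanh\tau\dd\tau=-\tfrac12\log p,\qquad
 K'(1)=\frac12\int_0^\lambda\sinh2\tau\dd\tau=\frac1{2q}.
\]
This proves the first assertion.

If $z=0$, then one sign is deterministic, $\varphi_\lambda(\pm u,v)=\pm\lambda uv$,
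and both sides of \eqref{eq:twopoint} vanish. Assume that $z>0$. The maximizer for
$\varphi_\tau(u,v)$ is unique and satisfies
$\kappa_{++}\kappa_{--}=e^{4\tau}\kappa_{+-}\kappa_{-+}$. Write
\[
 \kappa(\epsilon,\epsilon')
 =\tfrac14\bigl(1+u\epsilon+v\epsilon'+(uv+\chi)\epsilon\epsilon'\bigr),
\]
where $\chi$ is the covariance. The optimality condition becomes
\[
 \chi^2-2(\coth2\tau-uv)\chi+z=0 .
\]
Here $\coth2\tau-uv>1-uv\ge\sqrt z$, so there are two positive roots with product
$z$. Since $|\chi|\le\sqrt z$, the covariance is the smaller one:
\[
 \chi=\chi_z(\coth2\tau-uv),\qquad\chi_z(k):=k-\sqrt{k^2-z}.
\]
We have $\varphi_0=0$ and $\partial_\tau\varphi_\tau=uv+\chi$. The function $\chi_z$
is convex on $[\sqrt z,\infty)$. Therefore the left-hand side of
\eqref{eq:twopoint} equals
\[
 \int_0^\lambda\frac{\chi_z(\coth2\tau-uv)+\chi_z(\coth2\tau+uv)}2\dd\tau
 \ge\int_0^\lambda\chi_z(\coth2\tau)\dd\tau=K(z).
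\]
Now apply \eqref{eq:submult}. Both steps are equalities when $v=0$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:cube}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:upper} gives $I_n\le(1+o(1))\min_j\mathcal E_j$. Consequently, every
sequence of pairs with $P_\rho(A,B)=(1+o(1))I_n(a,b)$ is competitive. By
Lemmas~\ref{lem:orth} and~\ref{lem:lower}, each of its subsequences has a further
subsequence along which $P_\rho(A,B)\ge(1-o(1))\mathcal E_{\dim V}$. This proves (i).
It also shows that $\dim V$ minimizes $\mathcal E_j$, that is, maximizes
$M_jM_{n-j}$. The concentration asserted in (ii) is the conclusion of
Lemma~\ref{lem:orth}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cyl}]
The formula for $I_n(a,a)$ follows from Theorem~\ref{thm:main}. Suppose that one of
the two sets, say $A$, is a round cylinder. Its radius stays bounded as $a\to0$, so
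half of its measure lies in a fixed ball. Half of the measure of $B$ lies in
$\{|y|\le2s\}$. By \eqref{eq:density} and \eqref{eq:crude},
\[
 P_\rho(A,B)\ge c\,a\,s^{-n/q}a^{1/p}=a^{1+1/p+o(1)}.
\]
Otherwise, the complements of $A$ and $B$ are both convex and symmetric. Royen's
Gaussian correlation inequality \cite{Royen}, applied to the vector $(X,Y)$, says
that the events $\{X\notin A\}$ and $\{Y\notin B\}$ are nonnegatively correlated.
Hence $P_\rho(A,B)\ge a^2\ge a^{1+1/p}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
Let $x$ and $y$ be independent and uniform on $A$ and $B$. For signs
$\epsilon,\epsilon'$ we have
$1+\rho\epsilon\epsilon'=\sqrt p\,e^{\lambda\epsilon\epsilon'}$, and so
\begin{equation}\label{eq:mgf}
 P_\rho(A,B)=ab\,p^{n/2}\,\E\,e^{\lambda\,x\cdot y}.
\end{equation}

(i) Let $U_i,V_i$ be as in Lemma~\ref{lem:coupling}. The chain rule for relative
entropy, taken in the two opposite orders, gives
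\[
 \sum_i\E D(U_i)=\log\frac1a,\qquad\sum_i\E D(V_i)=\log\frac1b .
\]
Since $A=-A$, the variable $U_i$ has a symmetric law. It is also independent of
$V_i$. By Lemmas~\ref{lem:coupling} and~\ref{lem:twopoint} and Jensen's inequality,
\[
 \log\E\,e^{\lambda x\cdot y}
 \ge\sum_i\E\,K\circ\psi\bigl(D(U_i)+D(V_i)\bigr)
 \ge n\,K\circ\psi\Bigl(\frac1n\log\frac1{ab}\Bigr).
\]
With \eqref{eq:mgf}, this is the first inequality in \eqref{eq:cube}. The second
follows by bounding the convex function $K\circ\psi$ below by its tangent line at the
origin.

(ii) If $\alpha_1=\alpha_2=0$, take the whole cube for both sets. Otherwise, split
the coordinates into two blocks of sizes $n_1,n_2$, and write $\Sigma_1,\Sigma_2$ for
the sums of the coordinates in these blocks. Given $m\in(0,1]$, choose integers
$k_i\in[0,n_i]$ of the same parity as $n_i$, with $|k_i-mn_i|\le1$. Put
\[
 A=\{|\Sigma_1|=k_1,\ |\Sigma_2|\le1\},\qquad
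 B=\{|\Sigma_1|\le1,\ |\Sigma_2|=k_2\}.
\]
These sets are symmetric. By Stirling's formula, $a=e^{-n_1D(m)+o(n)}$ and
$b=e^{-n_2D(m)+o(n)}$.

Suppose that $\alpha_1+\alpha_2\le\log2$. Take $D(m)=\alpha_1+\alpha_2$ and
$n_1=\lfloor\alpha_1n/D(m)\rfloor$. In the $i$th block, the pairs $(x_k,y_k)$ have
only polynomially many possible empirical distributions $\kappa$. By Stirling's
formula again, each occurs with probability at most $e^{-n_iI(\kappa)+o(n)}$. If
$n_i\to\infty$, one marginal of $\kappa$ has mean $\pm m+o(1)$ and the other has mean
$o(1)$; a block of bounded size is negligible. Therefore
\[
 \log\E\,e^{\lambda x\cdot y}\le n\,\varphi_\lambda(m,0)+o(n)
 =n\,K\circ\psi(\alpha_1+\alpha_2)+o(n),
\]
by the equality case of Lemma~\ref{lem:twopoint}.

Suppose that $\alpha_1+\alpha_2>\log2$. Take $m=1$ and
$n_1=\lfloor\alpha_1n/\log2\rfloor$. Then $|x\cdot y|\le2$ on $A\times B$. Replace
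$B$ by a symmetric subset of density $e^{-\alpha_2n+o(n)}$. We get
$\log\E\,e^{\lambda x\cdot y}=O(1)$, while $K\circ\psi(\alpha_1+\alpha_2)=0$.

In both cases the claim follows from \eqref{eq:mgf}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:cube} also yields a vertex-isoperimetric inequality for symmetric
sets. Suppose that $A=-A$ and that $x\cdot y\le\delta n$ on $A\times B$, where
$\delta\in[0,1]$. The proof of (i) gives
$K\circ\psi(\frac1n\log\frac1{ab})\le\lambda\delta$ for every $\lambda>0$. As
$\lambda\to\infty$ we have $K(z)/\lambda\to1-\sqrt{1-z}$, and therefore
\[
 |A|\,|B|\le4^n\,e^{-nD(1-\delta)}.
\]
For $\delta=0$ this is the familiar bound $|A||B|\le2^n$ for mutually orthogonal
families.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BCJ}
M.~Barchiesi, F.~Cagnetti and V.~Julin,
\emph{Double-arc rearrangement and the symmetric isoperimetric problem in Gauss
space}, preprint, 2026, arXiv:2610.15133.

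\bibitem{BJ}
M.~Barchiesi and V.~Julin,
\emph{Symmetry of minimizers of a Gaussian isoperimetric problem},
Probab. Theory Related Fields \textbf{177} (2020), 217--256.

\bibitem{Barthe}
F.~Barthe,
\emph{An isoperimetric result for the Gaussian measure and unconditional sets},
Bull. London Math. Soc. \textbf{33} (2001), 408--416.

\bibitem{Borell}
C.~Borell,
\emph{Geometric bounds on the Ornstein--Uhlenbeck velocity process},
Z. Wahrsch. Verw. Gebiete \textbf{70} (1985), 1--13.

\bibitem{CR}
A.~Chakrabarti and O.~Regev,
\emph{An optimal lower bound on the communication complexity of
Gap-Hamming-Distance}, SIAM J. Comput. \textbf{41} (2012), 1299--1317.

\bibitem{CFM}
T.~A.~Courtade, M.~Fathi and D.~Mikulincer,
\emph{Stochastic proof of the sharp symmetrized Talagrand inequality},
C. R. Math. Acad. Sci. Paris \textbf{362} (2024).

\bibitem{CK}
I.~Csisz\'ar and J.~K\"orner,
\emph{Broadcast channels with confidential messages},
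IEEE Trans. Inform. Theory \textbf{24} (1978), 339--348.

\bibitem{Fathi}
M.~Fathi,
\emph{A sharp symmetrized form of Talagrand's transport-entropy inequality for the
Gaussian measure}, Electron. Commun. Probab. \textbf{23} (2018).

\bibitem{Heilman}
S.~Heilman,
\emph{Low correlation noise stability of symmetric sets},
J. Theoret. Probab. \textbf{34} (2021).

\bibitem{LZ}
E.~Lutwak and G.~Zhang,
\emph{Blaschke--Santal\'o inequalities},
J. Differential Geom. \textbf{47} (1997), 1--16.

\bibitem{McCann}
R.~J.~McCann,
\emph{A convexity principle for interacting gases},
Adv. Math. \textbf{128} (1997), 153--179.

\bibitem{Milman}
E.~Milman,
\emph{The symmetric Gaussian isoperimetric problem in the plane},
preprint, 2026, arXiv:2611.12456.

\bibitem{MORSS}
E.~Mossel, R.~O'Donnell, O.~Regev, J.~E.~Steif and B.~Sudakov,
\emph{Non-interactive correlation distillation, inhomogeneous Markov chains, and the
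reverse Bonami--Beckner inequality}, Israel J. Math. \textbf{154} (2006), 299--336.

\bibitem{NT}
S.~Nakamura and H.~Tsuji,
\emph{The functional volume product under heat flow}, arXiv:2401.00427.

\bibitem{ODonnell}
R.~O'Donnell,
\emph{Open problems in analysis of Boolean functions},
preprint, 2012, arXiv:1204.6447.

\bibitem{OPS}
O.~Ordentlich, Y.~Polyanskiy and O.~Shayevitz,
\emph{A note on the probability of rectangles for correlated binary strings},
IEEE Trans. Inform. Theory \textbf{66} (2020).

\bibitem{Prekopa}
A.~Pr\'ekopa,
\emph{On logarithmic concave measures and functions},
Acta Sci. Math. (Szeged) \textbf{34} (1973), 335--343.

\bibitem{Royen}
T.~Royen,
\emph{A simple proof of the Gaussian correlation conjecture extended to some
multivariate gamma distributions}, Far East J. Theor. Stat. \textbf{48} (2014),
139--145.

\bibitem{YAC}
L.~Yu, V.~Anantharam and J.~Chen,
\emph{Graphs of joint types, noninteractive simulation, and stronger
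hypercontractivity}, IEEE Trans. Inform. Theory \textbf{70} (2024).

\end{thebibliography}
\end{document}
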